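\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathcal{N}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\WH}{\widehat{W}}
\newcommand{\BH}{\widehat{B}}
\newcommand{\WB}{\overline{W}}
\newcommand{\VB}{\overline{V}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Modeling covariance uncertainty is worth three residuals\\ in probabilistic forecast reconciliation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Minimum trace (MinT) reconciliation replaces the unknown covariance matrix of the base forecast errors by a point estimate.
Bayesian methods average over this matrix, and their forecasts need not be Gaussian or linear in the incoherence.
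We determine how much can be gained in this way.
Assuming Gaussian residuals, we convert any method that acts on the incoherence, trained on $T$ residuals, into an explicit covariance estimator based on $T+3$ residuals.
With this estimator, the expected log-score of MinT is at least as good, for every covariance matrix and every hierarchy.
An analogous result holds for the mean squared errors of all the series.
The number three is optimal: with two additional residuals, every version of MinT can have an excess score larger by an arbitrary factor.
For Bayesian methods, we also give dimension-free bounds on the total gain in CRPS, energy score and interval score, under any prior with finite mean.
\end{abstract}

\section{Introduction}

Many time series are tied together by aggregation: regional demands, for instance, add up to the national demand.
\textit{Base forecasts} computed one series at a time usually violate these identities.
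\textit{Reconciliation} uses the observed violation, called the \textit{incoherence}, to correct them.

The reference method is MinT (Wickramasuriya et al., 2019).
Its correction is linear in the incoherence, and its predictive distribution is a Gaussian whose spread does not depend on the incoherence.
For Gaussian errors with known covariance matrix $W$, it is optimal for the log-score (Wickramasuriya, 2024).
In applications $W$ is estimated from few residuals, and the resulting uncertainty can be large (Pritularga et al., 2021).
Carrara et al.\ (2025) therefore integrate over $W$ with an Inverse-Wishart prior.
Their method, \textit{t-Rec}, returns a multivariate $t$ that widens when the incoherence is large, and they suggest more flexible priors as the next step.
Other authors learn nonlinear reconciliation maps directly (Spiliotis et al., 2021).

However, it is not known how much such methods can achieve that a better point estimate of $W$ could not.
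Predictive densities have long been known to improve on plug-in densities (Aitchison, 1975), and the improvement has been computed asymptotically for a fixed model and prior (Komaki, 1996).
Such expansions do not apply when the number of series is comparable with the number of residuals, or larger.
One might expect the value of modeling the uncertainty to grow with the size of the hierarchy.

In this paper, we show that it does not.
For the log-score and for the mean squared error, any method is dominated by MinT with a suitable covariance estimator and \textit{three} more residuals (Theorems~\ref{thm:log} and~\ref{thm:mse}).
The domination holds at every $W$, for every sample size and every hierarchy.
With two more residuals it fails by an unbounded factor (Theorem~\ref{thm:sharp}).
For Bayesian methods, we then compare the posterior predictive distribution with MinT at the posterior mean, including under the scores used to evaluate t-Rec (Theorems~\ref{thm:bayes} and~\ref{thm:scores}).

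The closest earlier results that we know concern two simpler models.
For a Gaussian mean with known variance, the predictive risk is an integral of estimation risks (George et al., 2006; Brown et al., 2008), a relative of the I-MMSE formula (Guo et al., 2005).
There it follows that a plug-in with one more observation matches the Bayes risk of the predictive density.
For regression with known noise variance, isotropic Gaussian design and IID coefficients, Reeves and Pfister (2016) show that the predictive distribution is asymptotically Gaussian at most sample sizes.
Our inequalities are non-asymptotic, and they allow the coefficients, the noise covariance and the design covariance all to be unknown.

Section~\ref{sec:setting} fixes the setting.
Section~\ref{sec:main} constructs the estimator and states the main results.
Section~\ref{sec:minimal} explains, starting from a minimal hierarchy, why three residuals are needed.
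Section~\ref{sec:bayes} treats Bayesian methods, and Section~\ref{sec:conclusion} concludes.
The proofs are in the appendices.

\section{Probabilistic reconciliation}\label{sec:setting}

Consider $n_b\ge1$ bottom series $b$ and $n_u\ge1$ upper series $u=Ab$.
Let $n=n_u+n_b$, and let $S$ be the summing matrix, so that $Sb$ stacks $u$ and $b$.
Given base point forecasts $\widehat u$ and $\widehat b$, set
\[
z=\widehat u-A\widehat b,\qquad x=\widehat b-b .
\]
The incoherence $z$ is observed when the forecast is made, while the bottom error $x$ is not.
The vector $r=(z,x)$ is an invertible linear function of the base forecast errors.
We call it the \textit{residual} and use these coordinates throughout.

Following Carrara et al.\ (2025), we assume that the residuals are IID $\nn(0,W)$, with $W$ positive definite and otherwise arbitrary.
Past residuals carry a subscript.
The residual $r$ of the period being forecast is independent of all the training data.
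Any distribution for $x$ yields a coherent distribution for the hierarchy, through $S(\widehat b-x)$.

\paragraph{MinT reconciliation}
MinT coincides with Gaussian conditioning (Zambon et al., 2024), that is, with the regression of $x$ on $z$ (see also Nguyen et al., 2026):
\begin{equation}\label{eq:mint}
p_W(x\mid z)=\nn(x;\,Bz,\,\Sigma),\qquad
B=W_{xz}W_{zz}^{-1},\qquad
\Sigma=W_{xx}-W_{xz}W_{zz}^{-1}W_{zx}.
\end{equation}
A \textit{MinT method} uses $p_{\WH}$, where $\WH$ is any positive definite function of the training data.
Every pair $(B,\Sigma)$ with $\Sigma$ positive definite arises from some covariance matrix, for instance from
\begin{equation}\label{eq:complete}
\begin{bmatrix} I & B^\top\\ B & \Sigma+BB^\top\end{bmatrix}.
\end{equation}

\paragraph{General reconciliation methods}
A \textit{reconciliation method} is any measurable conditional density $q(x\mid z;D)$.
The training information $D$ is arbitrary: it may contain residuals, past observations, tuned hyperparameters and random seeds.
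The only restriction is that the current base forecasts enter $q$ through $z$.
This means that adding a coherent vector to the base forecasts shifts the reconciled forecast by the same vector, as happens for projections and for t-Rec.

The expected log-score $\E_W[-\log q]$ is minimized by the oracle $p_W$.
We measure a method by its \textit{excess log-score}
\[
\Ecal(q,W)=\E_W\log\frac{p_W(x\mid z)}{q(x\mid z;D)}\in[0,\infty].
\]

\section{MinT with three more residuals}\label{sec:main}

We represent a method by a nonlinear map of the residual, and we use three further residuals to replace this map by a linear one.

\paragraph{Linearization}
Let $\mu$ be the uniform distribution on the unit sphere of $\rr^3$.
For every unit vector $\theta$, the combination $r_\theta=\theta_1r_1+\theta_2r_2+\theta_3r_3$ is again $\nn(0,W)$.
For a smooth map $F:\rr^n\to\rr^p$ with Jacobian matrix $\nabla F$, define
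\begin{equation}\label{eq:M}
M_F=\int\nabla F(r_\theta)\,d\mu(\theta)\in\rr^{p\times n}.
\end{equation}
This two-dimensional integral does not involve $W$.
Nevertheless, for every $W$,
\begin{equation}\label{eq:iso}
\E\|M_F\,r\|^2=\E\Big\|\frac{F(r)-F(-r)}{2}\Big\|^2\le\E\|F(r)\|^2 ,
\end{equation}
provided that the last term is finite.
The identity holds because, on the sphere of $\rr^3$, the inner product of two random unit vectors is uniform on $[-1,1]$.
Proposition~\ref{prop:lin} in Appendix~\ref{app:lin} proves it and extends $M_F$ to maps that are only measurable.

\paragraph{The covariance estimator}
Fix the method $q$ and the value of $D$.
Let $Q_j$ be the CDF of the coordinate $x_j$ given $(z,x_1,\dots,x_{j-1})$ under $q$, and let $\Phi$ be the standard normal CDF.
We use the triangular map of Rosenblatt (1952):
\begin{equation}\label{eq:rosen}
F_j(z,x)=\Phi^{-1}\big(Q_j(x_j\mid z,x_1,\dots,x_{j-1})\big),\qquad j=1,\dots,n_b .
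\end{equation}
Split $M_F=[M_z\;\,M_x]$ according to $r=(z,x)$, and set
\begin{equation}\label{eq:est}
\BH=-M_x^{-1}M_z,\qquad \widehat\Sigma=(M_x^\top M_x)^{-1}.
\end{equation}
Let $\WH_q$ be the corresponding matrix in Eq.~\eqref{eq:complete}.
By convention, $F_j=0$ where Eq.~\eqref{eq:rosen} is undefined or infinite, and $\WH_q=I$ if $M_x$ is singular.

\begin{theorem}\label{thm:log}
Let $q$ be any reconciliation method, and let $r_1,r_2,r_3$ be residuals independent of its training information. Then
\[
\Ecal\big(p_{\WH_q},W\big)\le\Ecal(q,W)\qquad\text{for every positive definite }W .
\]
In particular, every method based on $T\ge0$ residuals is dominated by a MinT method based on $T+3$ residuals.
\end{theorem}

The method $q$ may have heavy tails, several modes, a nonlinear mean and a spread that reacts to the incoherence.
All these features together are worth at most three residuals.

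\paragraph{Point forecasts}
A general reconciled point forecast has the form $S(\widehat b-f(z;D))$, with error $S(x-f)$.
We apply Eq.~\eqref{eq:M} to $f(\cdot\,;D)$ in $\rr^{n_u}$.

\begin{theorem}\label{thm:mse}
Let $\BH=M_f$ be computed from the incoherences of three residuals independent of $D$.
For every $W$ under which $f$ has finite mean squared error,
\[
\E_W\big[(x-\BH z)(x-\BH z)^\top\big]\preceq\E_W\big[(x-f)(x-f)^\top\big]
\]
in the positive semidefinite order.
Hence MinT with coefficient matrix $\BH$ is at least as accurate at every node of the hierarchy.
\end{theorem}

The outcomes of the three additional periods are not needed here; their base forecasts suffice.
Both theorems are proved in Appendix~\ref{app:main}.

\subsection{Choosing among covariance matrices}

By Theorem~\ref{thm:log}, every log-score guarantee for mixtures becomes a guarantee for a single covariance estimate.
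For instance, over any class of covariance matrices, the minimax excess log-score of MinT methods with $T+3$ residuals is at most that of arbitrary methods with $T$ residuals.
Applying the theorem to the progressive mixture of Barron (1987) and Yang and Barron (1999) gives an oracle inequality.

\begin{corollary}\label{cor:oracle}
Let $W_1,W_2,\dots$ be fixed positive definite matrices, with positive weights $\pi_j$ summing to one.
For every $T\ge3$ there is an estimator $\WH$ based on $T$ residuals such that, for every $W$,
\[
\Ecal(p_{\WH},W)\le\inf_j\Big\{\Ecal(p_{W_j},W)+\frac{\log(1/\pi_j)}{T-2}\Big\}.
\]
\end{corollary}

The leading constant is one, and no condition is placed on the dimension or on the eigenvalues.

\section{Reconciliation of a minimal hierarchy}\label{sec:minimal}

With a single upper series, $z$ is a scalar, and Eq.~\eqref{eq:M} reduces to the slope of a secant:
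\[
M_f=\frac{f(R)-f(-R)}{2R},\qquad R=\sqrt{z_1^2+z_2^2+z_3^2}.
\]
This case shows where the number three comes from.
A nonlinear method can use the current incoherence twice: as the quantity to be corrected, and as evidence on $W$.
An error in the reconciliation coefficient has a cost proportional to $z^2$, so the evidence counts most when $|z|$ is large.
Weighting a $\chi^2_1$ variable by its own value produces a $\chi^2_3$ variable.
The current incoherence is thus as informative as three past ones.

The same mechanism is present in every hierarchy, and it shows that Theorems~\ref{thm:log} and~\ref{thm:mse} are sharp.

\begin{theorem}\label{thm:sharp}
Fix a hierarchy, $T\ge0$ and $C>0$.
There are a prior on two covariance matrices and a method $q$ based on $T$ residuals with the following property.
The prior-averaged excess log-score of $q$ is positive and finite, and that of every MinT method based on $T+2$ residuals is at least $C$ times as large.
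The same holds for the excess mean squared error, over the oracle, of the first bottom series.
\end{theorem}

The proof is in Appendix~\ref{app:sharp}.

\section{Bayesian reconciliation}\label{sec:bayes}

Let $W$ now follow any prior with finite mean; in this section, expectations include the prior.
After $t$ residuals, reconciliation via conditioning returns the posterior predictive distribution of $x$ given $z$.
For the Inverse-Wishart prior, this is t-Rec.
We compare it with MinT at the posterior mean
\[
\WB_t=\E[W\mid r_1,\dots,r_t].
\]
This one estimator serves for all the nodes and all the scores below.
The proofs are in Appendix~\ref{app:bayes}.

\subsection{Log-score}

Let $H$ be a matrix with $n_b$ columns and full row rank, so that $Hx$ can represent one node, one level or the whole hierarchy.
For the forecast of $Hx$, let $\Ecal_t^*$ be the average excess log-score of the posterior predictive distribution, and let $\Ecal_t$ be that of MinT at $\WB_t$.

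\begin{theorem}\label{thm:bayes}
For every $H$ and every $t\ge0$,
\[
\Ecal_{t+3}\le\Ecal^*_t\le\Ecal_t .
\]
Consequently, if $\Ecal_T<\infty$, then $\sum_{t\ge T}(\Ecal_t-\Ecal_t^*)\le3\,\Ecal_T$.
\end{theorem}

The second statement compares the two methods on the \textit{same} data.
In particular, averaged over the training lengths $T,\dots,2T-1$, the gain from integrating over $W$ is at most a fraction $3/T$ of $\Ecal_T$.

As a special case, let $n_b=1$, and let $W_{zz}$ and $\Sigma=1$ be known.
Then $\Ecal_t^*$ is the information on $B$ brought by one more observation, and $\Ecal_t=\frac12\E\log(1+v_t)$, where $v_t$ is the posterior mean squared error in predicting $Bz$.
Their difference is the posterior non-Gaussianness of Reeves and Pfister (2016).
For IID coefficients with bounded fourth moment, their Theorem~2 bounds its sum over $O(n_u)$ sample sizes by $O(n_u^{1-\kappa})$, for some $\kappa\in(0,1)$.
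That theorem also accounts for the fluctuations of $v_t$, which we do not consider.
Theorem~\ref{thm:bayes} bounds the sum over all sample sizes by $\frac32\log(1+v_0)$, with no assumption beyond a finite second moment.

\subsection{CRPS, energy score and interval score}

We use these scores as defined by Gneiting and Raftery (2007), oriented so that lower is better, with exponent one in the energy score (ES).
For a nonzero vector $c$, such as a row of $S$, let $\sigma_c(W)=(c^\top\Sigma c)^{1/2}$ be the reconciled standard deviation of $c^\top b$ given by Eq.~\eqref{eq:mint}.
The quantity
\[
\Delta_T(c)=\E\,\sigma_c(\WB_T)-\E\,\sigma_c(W)\ge0
\]
measures how much wider MinT is than the oracle after $T$ residuals.
For each score, let $G_t\ge0$ be the expected score of MinT at $\WB_t$ minus that of the posterior predictive distribution based on the same $t$ residuals.

\begin{theorem}\label{thm:scores}
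For every $T\ge0$ and $\alpha\in(0,1)$, the gains in CRPS and in the score of the central $1-\alpha$ interval for $c^\top b$ satisfy
\[
\sum_{t\ge T}G_t^{\mathrm{CRPS}}\le18\,\Delta_T(c),\qquad
\sum_{t\ge T}G_t^{\mathrm{IS}}\le\frac{72}{\alpha}\Big(\frac1\alpha+\frac1{\phi_\alpha}\Big)\Delta_T(c),
\]
where $\phi_\alpha$ is the standard normal density at $\Phi^{-1}(\alpha/4)$.
For the whole hierarchy, with $\xi\sim\nn(0,I_n)$,
\[
\sum_{t\ge T}G_t^{\mathrm{ES}}\le18\sqrt{\pi/2}\;\E_\xi\,\Delta_T(S^\top\xi).
\]
\end{theorem}

Thus the gain accumulated over the entire future is at most a fixed multiple of the excess width in one period.
The constants depend neither on the prior nor on the hierarchy.
We have not optimized them, and the one for the interval score is crude.

\paragraph{Implication for t-Rec}
Carrara et al.\ (2025) assess the role of covariance uncertainty by comparing t-Rec with MinT at the posterior mode.
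For an Inverse-Wishart posterior with $\nu'$ degrees of freedom, the mode equals the mean multiplied by $(\nu'-n-1)/(\nu'+n+1)$.
For their Swiss hierarchy with $n=27$, $T=40$ and their range of prior degrees of freedom, this factor lies between $0.42$ and $0.73$.
Their comparison therefore includes a substantial change of scale, which would be absent in a comparison with MinT at the posterior mean.

\section{Conclusion}\label{sec:conclusion}

We measured the value of going beyond a point estimate of the covariance matrix in forecast reconciliation.
For the log-score and the mean squared error, it is exactly three residuals in the worst case, whatever the size of the hierarchy.
Richer priors may still be very useful, since they may estimate $W$ much better than the usual shrinkage estimator.
Our results show that their benefit can be delivered by MinT.

The results assume IID Gaussian residuals with mean zero, and they concern methods that use the current base forecasts through the incoherence.
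They do not limit what heavy-tailed forecasts can gain when the errors themselves are heavy-tailed.
For the CRPS, the energy score and the interval score, we proved bounds on average over a prior.
Whether a fixed number of residuals gives domination at every $W$ for these scores remains open.

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Aitchison, J. (1975). Goodness of prediction fit. \textit{Biometrika} 62, 547--554.

Barron, A. R. (1987). Are Bayes rules consistent in information? In \textit{Open Problems in Communication and Computation}. Springer.

Brown, L. D., George, E. I., Xu, X. (2008). Admissible predictive density estimation. \textit{Annals of Statistics} 36, 1156--1170.

Carrara, C., Azzimonti, D., Corani, G., Zambon, L. (2025). Modeling uncertainty in the covariance matrix for probabilistic forecast reconciliation. arXiv:2506.19554.

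Chen, L. H. Y., Goldstein, L., Shao, Q.-M. (2011). \textit{Normal Approximation by Stein's Method}. Springer.

George, E. I., Liang, F., Xu, X. (2006). Improved minimax predictive densities under Kullback--Leibler loss. \textit{Annals of Statistics} 34, 78--91.

Gneiting, T., Raftery, A. E. (2007). Strictly proper scoring rules, prediction, and estimation. \textit{Journal of the American Statistical Association} 102, 359--378.

Guo, D., Shamai, S., Verd\'u, S. (2005). Mutual information and minimum mean-square error in Gaussian channels. \textit{IEEE Transactions on Information Theory} 51, 1261--1282.

Komaki, F. (1996). On asymptotic properties of predictive distributions. \textit{Biometrika} 83, 299--313.

Nguyen, M., Vahid, F., Wickramasuriya, S. L. (2026). Hierarchical forecasting: The role of information. arXiv:2605.29611.

Price, R. (1958). A useful theorem for nonlinear devices having Gaussian inputs. \textit{IRE Transactions on Information Theory} 4, 69--72.

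Pritularga, K. F., Svetunkov, I., Kourentzes, N. (2021). Stochastic coherency in forecast reconciliation. \textit{International Journal of Production Economics} 240, 108221.

Reeves, G., Pfister, H. D. (2016). The replica-symmetric prediction for compressed sensing with Gaussian matrices is exact. arXiv:1607.02524.

Rosenblatt, M. (1952). Remarks on a multivariate transformation. \textit{Annals of Mathematical Statistics} 23, 470--472.

Spiliotis, E., Abolghasemi, M., Hyndman, R. J., Petropoulos, F., Assimakopoulos, V. (2021). Hierarchical forecast reconciliation with machine learning. \textit{Applied Soft Computing} 112, 107756.

Wickramasuriya, S. L. (2024). Probabilistic forecast reconciliation under the Gaussian framework. \textit{Journal of Business \& Economic Statistics} 42, 272--285.

Wickramasuriya, S. L., Athanasopoulos, G., Hyndman, R. J. (2019). Optimal forecast reconciliation for hierarchical and grouped time series through trace minimization. \textit{Journal of the American Statistical Association} 114, 804--819.

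Yang, Y., Barron, A. (1999). Information-theoretic determination of minimax rates of convergence. \textit{Annals of Statistics} 27, 1564--1599.

Zambon, L., Agosto, A., Giudici, P., Corani, G. (2024). Properties of the reconciled distributions for Gaussian and count forecasts. \textit{International Journal of Forecasting} 40, 1438--1448.

\endgroup

\appendix

\section{Linearization with three residuals}\label{app:lin}

Write $F^o(r)=(F(r)-F(-r))/2$ for the odd part of $F$.

\begin{proposition}\label{prop:lin}
To every measurable $F:\rr^n\to\rr^p$ one can associate a measurable $p\times n$ matrix $M_F(r_1,r_2,r_3)$, defined without reference to $W$, with the following properties.
If $r,r_1,r_2,r_3$ are IID $\nn(0,W)$ and $\E\|F(r)\|^2<\infty$, then:
\begin{enumerate}
\item[(i)] $\E[M_FWM_F^\top]=\E[F^o(r)F^o(r)^\top]\preceq\E[F(r)F(r)^\top]$;
\item[(ii)] $\E[M_F]\,W=\E[F(r)\,r^\top]$;
\item[(iii)] if the weak derivative $\partial_jF_i$ is a locally integrable function $g$, then $(M_F)_{ij}=\int g(r_\theta)\,d\mu(\theta)$ almost surely.
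\end{enumerate}
On such maps, $F\mapsto M_F$ is linear up to null sets.
If $F$ depends jointly measurably on a parameter, then so does $M_F$.
\end{proposition}

\begin{proof}
We define $M_F$ row by row, so we first let $p=1$.

\textit{Smooth functions.}
For a smooth function $G$, let $\Mcal G$ denote the integral in Eq.~\eqref{eq:M}.
Suppose that $G$ has compact support.
Let $(r,r')$ be jointly Gaussian, with marginals $\nn(0,W)$ and cross-covariance $\rho W$, and put $k(\rho)=\E[G(r)G(r')]$.
The Gaussian interpolation formula (Price, 1958) states that
\[
k'(\rho)=\E\big[\nabla G(r)\,W\,\nabla G(r')^\top\big].
\]
The pair $(r_\theta,r_{\theta'})$ has this law with $\rho=\theta\cdot\theta'$.
Under $\mu\otimes\mu$, this inner product is uniform on $[-1,1]$, by Archimedes' theorem. Hence
\begin{equation}\label{eq:price}
\E\big[(\Mcal G)W(\Mcal G)^\top\big]=\frac12\int_{-1}^1k'(\rho)\,d\rho=\frac{k(1)-k(-1)}2=\E\,G^o(r)^2 .
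\end{equation}
Gaussian integration by parts also gives $\E[\Mcal G]W=\E[\nabla G(r)]W=\E[G(r)r^\top]$.

Smooth functions with compact support are dense in $L^2(\nn(0,W))$.
By Eq.~\eqref{eq:price}, $\Mcal$ extends to a bounded linear operator $\Mcal_W$ from this space to the square-integrable functions of $(r_1,r_2,r_3)$.
Both identities persist by continuity.

\textit{A version that does not depend on $W$.}
If $F$ is not locally square-integrable, set $M_F=0$.
Otherwise, let $\eta_\epsilon$ be a standard mollifier with compact support, and let $F_l=F*\eta_{\epsilon_l}$.
Here $\epsilon_l$ is the largest of the numbers $2^{-l},2^{-l-1},\dots$ for which $F_l-F$ has Lebesgue $L^2$ norm at most $2^{-l}$ on the ball of radius $l$.
Define $M_F=\lim_l\Mcal F_l$ where the limit exists, and $M_F=0$ elsewhere.
All these operations preserve measurability in a parameter.

Let now $F\in L^2(\nn(0,W))$.
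On the event $\Omega_a=\{\sum_{i=1}^3\|r_i\|^2\le a^2\}$, we have $\|r_\theta\|\le a$ for all $\theta$.
Let $\chi:\rr^n\to[0,1]$ be smooth with compact support and equal to one on the ball of radius $a+1$.
Then $\Mcal F_l=\Mcal(\chi F_l)$ on $\Omega_a$.
The norms of $\chi F_l-\chi F$ in $L^2(\nn(0,W))$ are summable, so $\Mcal(\chi F_l)\to\Mcal_W(\chi F)$ almost surely.
Thus $M_F=\Mcal_W(\chi F)$ almost surely on $\Omega_a$.
Letting $\chi\to1$ along a sequence, and then $a\to\infty$, gives $M_F=\Mcal_WF$ almost surely.

This proves linearity, (ii), and the equality in (i) for $p=1$.
For general $p$, apply that equality to all linear combinations of the components of $F$.
The inequality in (i) holds because odd and even functions are orthogonal.

\textit{Weak derivatives.}
In the setting of (iii), the $j$th derivative of the mollified component is $g_l=g*\eta_{\epsilon_l}$, which converges to $g$ locally in $L^1$. Therefore
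\[
\E\Big[\mathbf 1_{\Omega_a}\int|g_l-g|(r_\theta)\,d\mu(\theta)\Big]\le\E\big[\mathbf 1_{\{\|r\|\le a\}}\,|g_l-g|(r)\big]\to0 ,
\]
which identifies the limit $(M_F)_{ij}$.
\end{proof}

\section{Domination by MinT}\label{app:main}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
Fix $W$.
Since $D$ is independent of $(r,r_1,r_2,r_3)$, it suffices to prove the inequality for each value of $D$.
We may assume that $\E[-\log q(x\mid z)]<\infty$, so that $q>0$ almost everywhere.

For almost every $(z,x_1,\dots,x_{j-1})$, the function $F_j$ is then finite, increasing and locally absolutely continuous in $x_j$.
Its derivative is $g_j=q_j/\phi(F_j)>0$, where $q_j$ is the density of $Q_j$ and $\phi$ is the standard normal density.
Since $q=\prod_jq_j$,
\begin{equation}\label{eq:logq}
-\log q=\frac{n_b}2\log2\pi+\frac12\|F\|^2-\sum_j\log g_j .
\end{equation}

We first show that each term is integrable.
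Let $h_j=g_j/(1+F_j^2)$.
This is the derivative of $\arctan F_j$, so $\int h_j\,dx_j\le\pi$.
The true conditional density of $x_j$ given $(z,x_1,\dots,x_{j-1})$ is bounded by a constant, and hence $\E h_j<\infty$.
Up to a constant, Eq.~\eqref{eq:logq} is the sum over $j$ of the terms
\[
\tfrac12F_j^2-\log(1+F_j^2)\qquad\text{and}\qquad-\log h_j .
\]
The first is bounded below by a constant, and the second by $1-h_j$.
As the sum has finite expectation, all these terms are integrable.
It follows that $\E F_j^2<\infty$ and $\E|\log g_j|<\infty$.

In particular, $F_j$ is locally integrable. By monotonicity,
\[
\int_a^{a'}g_j\,dx_j\le\int_{a'}^{a'+1}F_j\,dx_j-\int_{a-1}^aF_j\,dx_j .
\]
So $g_j$ is locally integrable too, and it is the weak derivative of $F_j$ in $x_j$.
Moreover, $F_j$ does not depend on $x_{j+1},\dots,x_{n_b}$.
By Proposition~\ref{prop:lin}(iii), $M_x$ is almost surely lower triangular, with diagonal entries $\int g_j(r_\theta)\,d\mu>0$.
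Jensen's inequality and $r_\theta\sim\nn(0,W)$ give
\begin{equation}\label{eq:jensen}
\E\log\det M_x\ge\sum_j\E\int\log g_j(r_\theta)\,d\mu(\theta)=\sum_j\E\log g_j(r).
\end{equation}
By Eq.~\eqref{eq:est},
\[
-\log p_{\WH_q}(x\mid z)=\frac{n_b}2\log2\pi+\frac12\|M_F\,r\|^2-\log\det M_x .
\]
Since $r$ is independent of $M_F$, Proposition~\ref{prop:lin}(i) gives $\E\|M_Fr\|^2\le\E\|F(r)\|^2$.
Together with Eqs.~\eqref{eq:logq} and~\eqref{eq:jensen}, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mse}]
Condition on $D$, and let $h(z)=f(z)-Bz$.
Since $x-Bz$ is centered and independent of $z$, the error matrix of $f$ is $\Sigma+\E[hh^\top]$.
By linearity and Proposition~\ref{prop:lin}(iii), $M_h=\BH-B$.
The error matrix of MinT is therefore $\Sigma+\E[M_hW_{zz}M_h^\top]$, and Proposition~\ref{prop:lin}(i) applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:oracle}]
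Let $L_t(V)=\prod_{i\le t}p_V(x_i\mid z_i)$, where $r_i=(z_i,x_i)$.
Let $q_t$ be the mixture of the densities $p_{W_j}$ with weights proportional to $\pi_jL_t(W_j)$.
The average $q$ of $q_0,\dots,q_{T-3}$ uses $T-3$ residuals.
By convexity and telescoping, for every $j$,
\[
(T-2)\,\Ecal(q,W)\le\sum_{t=0}^{T-3}\Ecal(q_t,W)
=\E_W\log\frac{L_{T-2}(W)}{\sum_l\pi_lL_{T-2}(W_l)}
\le(T-2)\,\Ecal(p_{W_j},W)+\log\frac1{\pi_j}.
\]
Apply Theorem~\ref{thm:log} to $q$ and the three remaining residuals.
\end{proof}

\section{Two residuals do not suffice}\label{app:sharp}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $\zeta$ and $y$ be the first coordinates of $z$ and $x$.
Fix $\lambda>1$ and $\epsilon>0$, and put $\lambda_{-1}=1$, $\lambda_{1}=\lambda$.
For $s=\pm1$, define $W_s$ by
\[
\zeta\sim\nn(0,\lambda_s),\qquad y=\epsilon s\zeta+\xi ,
\]
where $\xi$ and the remaining coordinates are standard normal, independent of each other and of $\zeta$.
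Give $W_s$ the prior probability $\gamma/\lambda_s$, where $\gamma=\lambda/(1+\lambda)$.

Let $p_s^k$ be the density of $\nn(0,\lambda_sI_k)$, and define
\[
m_k=\int\min_{h\in\rr}\sum_sp_s^k\,(s-h)^2=\int\frac{4\,p_1^k\,p_{-1}^k}{p_1^k+p_{-1}^k}.
\]
The minimizer at $w\in\rr^k$ depends only on $\|w\|^2$; call it $h_k(\|w\|^2)$.
The integrand lies between $2\min(p_1^k,p_{-1}^k)$ and $4\min(p_1^k,p_{-1}^k)$.
We also have $\lambda^{-k/2}p_{-1}^k\le p_1^k\le(2\pi\lambda)^{-k/2}$.
With $a=1-1/(2k)$, it follows that
\[
2\lambda^{-k/2}\le m_k\le4\int(p_1^k)^a(p_{-1}^k)^{1-a}\le4(2k)^{k/2}\lambda^{-k/2+1/4}.
\]
Hence $m_{T+2}/m_{T+3}\to\infty$ as $\lambda\to\infty$.
Fix $\lambda$ so that this ratio exceeds $C$.

\textit{The method with $T$ residuals.}
Let $q$ be Gaussian with identity covariance.
Its mean is zero except in the first coordinate, where it equals $\epsilon\zeta h$ with
\[
h=h_{T+3}\big(\zeta^2+\zeta_1^2+\dots+\zeta_T^2\big).
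\]
Under $W_s$, its excess mean squared error is $\epsilon^2\E[\zeta^2(s-h)^2]$, and its excess log-score is half of this.
The $\chi^2_1$ density multiplied by its argument is the $\chi^2_3$ density, so
\[
\E\big[\zeta^2(s-h)^2\big]=\lambda_s\int p_s^{T+3}(w)\,\big(s-h_{T+3}(\|w\|^2)\big)^2\,dw .
\]
The two prior-averaged excesses are therefore $\gamma\epsilon^2m_{T+3}$ and $\gamma\epsilon^2m_{T+3}/2$.

\textit{MinT with $T+2$ residuals.}
Given the residuals, a MinT method forecasts $y$ by some $\nn(\beta^\top z,v)$.
Its posterior mean squared error is at least $1+\epsilon^2U$, where
\[
U=\min_{h\in\rr}\E\big[\lambda_s(s-h)^2\mid r_1,\dots,r_{T+2}\big]\le\lambda .
\]
Passing from $x$ to $y$ cannot increase the Kullback--Leibler divergence.
After optimizing over $v$, we find that the average excess log-score is at least
\[
\frac12\E\log(1+\epsilon^2U)\ge\frac{\epsilon^2\,\E U}{2(1+\epsilon^2\lambda)}.
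\]
The average excess mean squared error is at least $\epsilon^2\E U$.

If $P_s$ is the joint density of the $T+2$ residuals under $W_s$, then $\E U=\gamma\int4P_1P_{-1}/(P_1+P_{-1})$.
As $\epsilon\to0$, $P_s$ converges pointwise to $p_s^{T+2}$ times a density that does not depend on $s$.
Fatou's lemma gives $\liminf\E U\ge\gamma\,m_{T+2}$.
For small $\epsilon$, both ratios thus exceed $C$, for all MinT methods at once.
\end{proof}

\section{MinT at the posterior mean}\label{app:bayes}

\begin{proof}[Proof of Theorem~\ref{thm:bayes}]
The posterior predictive distribution minimizes the average log-score, so $\Ecal_t^*\le\Ecal_t$.

Consider forecasts of $Hx$ of the form $\nn(Kz,\Lambda)$, with $K$ and $\Lambda$ depending on $t$ residuals.
Their log-score is a constant plus a quadratic form in $r$.
Its posterior expectation therefore equals its expectation under $\nn(0,\WB_t)$, and it is minimized by the marginal of $p_{\WB_t}$.
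So MinT at $\WB_t$ is optimal among these forecasts; in particular, $\Ecal_t$ is nonincreasing.

Apply Theorem~\ref{thm:log} to the Gaussian vector $(z,Hx)$, with $D=(r_1,\dots,r_t)$ and $q$ the posterior predictive density.
We obtain a forecast of the above form, based on $t+3$ residuals, with average excess at most $\Ecal_t^*$.
Hence $\Ecal_{t+3}\le\Ecal_t^*$. Finally,
\[
\sum_{t\ge T}(\Ecal_t-\Ecal_t^*)\le\sum_{t\ge T}(\Ecal_t-\Ecal_{t+3})\le\Ecal_T+\Ecal_{T+1}+\Ecal_{T+2}\le3\,\Ecal_T .\qedhere
\]
\end{proof}

For Theorem~\ref{thm:scores}, we combine Proposition~\ref{prop:lin} with Stein's method in two lemmas.
In both, we fix $c$ and $t$ and condition on $r_1,\dots,r_t$.
Let $\overline B_t$ be the coefficient matrix in Eq.~\eqref{eq:mint} for $\WB_t$, and set
\[
y=\frac{c^\top(x-\overline B_tz)}{\sigma_c(\WB_t)},\qquad
s=\frac{\sigma_c(\WB_{t+3})}{\sigma_c(\WB_t)},\qquad
\delta^2=2(1-\E s).
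\]
MinT forecasts $y$ by $\nn(0,1)$.
The posterior predictive CDF of $y$ is $P(w\mid z)=\Pr(y\le w\mid z)$, which is continuous in $w$.
We write $\|\cdot\|_2$ for the $L^2$ norm under the joint law of $(z,y)$.

\begin{lemma}\label{lem:stein}
If $\psi(z,y)$ is bounded, measurable and uniformly Lipschitz in $y$, then
\[
\big|\E[\,y\psi-\partial_y\psi\,]\big|\le\delta\,\big(\|\psi\|_2+\|\partial_y\psi\|_2\big).
\]
\end{lemma}

\begin{proof}
Let $V$ be the covariance matrix of $(z,y)$ given $W$, and let $\VB$ be its posterior mean after three more residuals.
Let $M=M_\psi$ be the row vector computed from the three corresponding copies of $(z,y)$, and let $e$ be the coordinate vector of $y$.
Apply Proposition~\ref{prop:lin} given $W$, and average over $W$.
Since $M$ is a function of the residuals, we may replace $V$ by $\VB$ inside the expectations. We obtain
\begin{gather*}
\E[y\psi]=\E[M\VB e],\qquad \E[\partial_y\psi]=\E[Me],\\
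\E[M\VB M^\top]\le\|\psi\|_2^2,\qquad \E(Me)^2\le\|\partial_y\psi\|_2^2 ,
\end{gather*}
where the last bound follows from (iii) and Jensen's inequality.

Let $a^\top(z,y)$ be the residual of the regression of $y$ on $z$ under $\VB$.
Then $a^\top e=1$ and $\VB a=s^2e$. With $d=e-a/s$, we have
\[
\VB e-e=\VB d+(s-1)e,\qquad
d^\top\VB d=e^\top\VB e-2s+1\ge(s-1)^2 ,
\]
because $e^\top\VB e\ge s^2$.
Since $\E[e^\top\VB e]=\E y^2=1$, we get $\E[d^\top\VB d]=\delta^2$ and $\E(s-1)^2\le\delta^2$.
The claim follows by applying the Cauchy--Schwarz inequality to both terms of
\[
\E[\,y\psi-\partial_y\psi\,]=\E[M\VB d]+\E[(s-1)Me].\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:dist}
Let $\omega(z,w)=P(w\mid z)-\Phi(w)$, and define $J(z)=\int\omega(z,w)^2dw$ and $K(z)=\sup_w|\omega(z,w)|$.
Then $\E J\le3\delta^2$ and $\E K^2\le3\delta^2$.
\end{lemma}

\begin{proof}
The function $f_w(y)=\Phi(\min(y,w))\,(1-\Phi(\max(y,w)))/\phi(y)$ solves Stein's equation
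\[
f_w'(y)-yf_w(y)=\mathbf 1_{\{y\le w\}}-\Phi(w).
\]
It satisfies
\[
0\le f_w\le\frac{\sqrt{2\pi}}4,\qquad|f_w'|\le1,\qquad\int f_w(y)\,dw=1,\qquad\int|f_w'(y)|\,dw\le\sqrt{2/\pi}.
\]
The first two bounds are in Lemma~2.3 of Chen et al.\ (2011), and the identity follows by direct integration.
The last bound is the dual form of the estimate $\|f_h'\|_\infty\le\sqrt{2/\pi}\,\|h'\|_\infty$ in their Lemma~2.4, where $f_h=-\int h'(w)f_w\,dw$ is the Stein solution for a Lipschitz function $h$.

Take $\psi(z,y)=\int\omega(z,w)f_w(y)\,dw$, which is bounded and uniformly Lipschitz in $y$.
Stein's equation gives $\E[\partial_y\psi-y\psi]=\E J$; Fubini's theorem applies, and $\E J$ is finite, because $\E|y|<\infty$.
By the Cauchy--Schwarz inequality,
\[
\psi^2\le\frac{\sqrt{2\pi}}4\,J,\qquad(\partial_y\psi)^2\le\sqrt{2/\pi}\,J .
\]
The square roots of the two constants add up to less than $1.69<\sqrt3$.
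Lemma~\ref{lem:stein} then gives $\E J\le\sqrt3\,\delta\,(\E J)^{1/2}$, which is the first claim.

Next, let $w(z)$ be measurable, put $\omega_0(z)=\omega(z,w(z))$, and take $\psi=\omega_0(z)f_{w(z)}(y)$.
Then $\E[\partial_y\psi-y\psi]=\|\omega_0\|_2^2$, and Lemma~\ref{lem:stein} gives
\[
\|\omega_0\|_2\le\big(1+\sqrt{2\pi}/4\big)\,\delta\le\sqrt3\,\delta .
\]
Choose $w(z)$ to maximize $|\omega(z,\cdot)|$ over the first $l$ rationals in a fixed enumeration, and let $l\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scores}]
Write $\sigma_t=\sigma_c(\WB_t)$.
The function $\sigma_c(W)^2=\min_\beta\E_W(c^\top x-\beta^\top z)^2$ is a minimum of linear functions of $W$, so $\sigma_c$ is concave.
Since $\WB_t$ is a martingale, $\E\sigma_t$ is nonincreasing and at least $\E\sigma_c(W)$. Hence
\begin{equation}\label{eq:tele}
\sum_{t\ge T}\E(\sigma_t-\sigma_{t+3})\le3\,\Delta_T(c).
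\end{equation}

\textit{CRPS.}
Given $r_1,\dots,r_t$ and $z$, the expected gain in CRPS is the squared $L^2$ distance between the two CDFs, which equals $\sigma_tJ(z)$.
Lemma~\ref{lem:dist} gives $G_t^{\mathrm{CRPS}}\le6\,\E(\sigma_t-\sigma_{t+3})$, and we apply Eq.~\eqref{eq:tele}.

\textit{Interval score.}
This score is $2/\alpha$ times the sum of the pinball losses at the levels $\alpha/2$ and $1-\alpha/2$.
Let $\tau$ be either level.
In standardized units, the expected gain in pinball loss is $\int_I|P(w\mid z)-\tau|\,dw$, where $I$ is the interval between the $\tau$-quantiles of $P(\cdot\mid z)$ and $\Phi$.
On $I$ we have
\[
|\omega|=|P-\tau|+|\Phi-\tau| .
\]
Where $|\Phi-\tau|>\alpha/4$, this implies $\omega^2\ge4|P-\tau||\Phi-\tau|\ge\alpha|P-\tau|$.
That part of $I$ thus contributes at most $J/\alpha$.
On the rest of $I$ we have $\phi\ge\phi_\alpha$ and $|\Phi-\tau|\le K$, so its length is at most $K/\phi_\alpha$.
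The integrand there is at most $K$.
The gain in pinball loss is therefore at most $J/\alpha+K^2/\phi_\alpha$. By Lemma~\ref{lem:dist},
\[
G_t^{\mathrm{IS}}\le\frac{24}\alpha\Big(\frac1\alpha+\frac1{\phi_\alpha}\Big)\E(\sigma_t-\sigma_{t+3}),
\]
and we apply Eq.~\eqref{eq:tele}.

\textit{Energy score.}
For $v\in\rr^n$ we have $\|v\|=\sqrt{\pi/2}\;\E_\xi|\xi^\top v|$.
So the energy score for $Sb$ is $\sqrt{\pi/2}$ times the average over $\xi$ of the CRPS for $\xi^\top Sb$.
Apply the bound for the CRPS with $c=S^\top\xi$, which is nonzero almost surely, and average over $\xi$.
\end{proof}

\end{document}
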